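\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\title{Inscribed Rectangles Detect Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which rectangles are inscribed in every smooth Jordan curve on a given complete, simply connected surface of non-positive curvature. When the curvature is constant, all of them are, by theorems of Greene--Lobb and Naseri Sadr. We prove that in every other case exactly two shapes are: the square, and the rectangle whose diagonals meet at $60^\circ$. The same dichotomy holds in small balls on any Riemannian surface. We also construct negatively curved surfaces on which the inscription theorem fails for an open dense set of cyclic quadrilaterals. This answers a question of Naseri Sadr.
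\end{abstract}

\section{Introduction}

Greene and Lobb used symplectic geometry to show that a smooth Jordan curve in the plane passes through the vertices of a rectangle of any prescribed shape \cite{GL1}, and more generally of any cyclic quadrilateral \cite{GL2}. Before their work, topological methods had produced just two of the rectangles: Schnirelman's square \cite{Sch} and Hugelmeyer's rectangle of aspect ratio $\sqrt3$ \cite{H1}. Later work in the plane has weakened the regularity of the curve \cite{AI,GL3}.

Naseri Sadr \cite{NS} carried the symplectic method to the hyperbolic plane and to the round sphere. He asked whether a rectangular or cyclic inscription theorem holds for null-homotopic curves on complete surfaces of non-positive curvature \cite[Question 1]{NS}. We settle the rectangular case for every such surface and every angle. The two shapes found by topology always survive, and each of the others forces the curvature to be constant.

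\begin{defi}
A smooth Riemannian surface $\Sigma$ is \emph{simple} if it is diffeomorphic to $\R^2$ and, for every $x\in\Sigma$, the map $\exp_x$ is a diffeomorphism from its domain onto $\Sigma$.
\end{defi}

The main examples are the \emph{Hadamard surfaces}, which are complete, simply connected and non-positively curved. Sufficiently small geodesic balls in an arbitrary surface are also simple. By the Gauss lemma, every geodesic segment in a simple surface is minimizing. We fix an orientation, so that each tangent plane is a complex line, and we write $K$ for the curvature. The next definition is that of \cite{NS}, with different labels for the angles.

\begin{defi}
A \emph{type} is a tuple $\alpha$ with $0=\alpha_1<\alpha_2<\alpha_3<\alpha_4<2\pi$. For $0\neq v\in T_x\Sigma$, the points
\[
p_j=\exp_x(e^{i\alpha_j}v),\qquad j=1,\dots,4,
\]
form a \emph{cyclic quadrilateral of type $\alpha$}, with center $x$ and radius $\Vert v\Vert$. A curve \emph{inscribes} the quadrilateral if it contains all four points. For $\theta\in(0,\pi)$, a \emph{$\theta$-rectangle} is a quadrilateral of type $(0,\theta,\pi,\pi+\theta)$.
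\end{defi}

After relabeling its vertices, a $\theta$-rectangle is also a $(\pi-\theta)$-rectangle.

\begin{thm}\label{main}
Let $\Sigma$ be a simple surface and let $\theta\in(0,\pi)$. Every smooth Jordan curve in $\Sigma$ inscribes a $\theta$-rectangle if and only if
\[
\theta\in\Big\{\frac{\pi}{3},\frac{\pi}{2},\frac{2\pi}{3}\Big\}\qquad\text{or}\qquad K\text{ is constant}.
\]
\end{thm}

We prove each direction in a stronger form. Call a curve \emph{strictly convex} if its geodesic curvature is positive.

\begin{thm}\label{negative}
Let $V$ be a connected open subset of a simple surface on which $K$ is not constant, and let $\theta\notin\{\pi/3,\pi/2,2\pi/3\}$. Then $V$ contains a smooth, strictly convex Jordan curve that inscribes no $\theta$-rectangle.
\end{thm}

\begin{thm}\label{positive}
Every smooth Jordan curve in a simple surface inscribes a $\pi/2$-rectangle and a $\pi/3$-rectangle. The set of $\theta\in(0,\pi)$ for which it inscribes a $\theta$-rectangle has measure at least $\pi/3$.
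\end{thm}

Thus, for all but two shapes, the theorem of Greene and Lobb is destroyed by every change of the Euclidean metric that keeps it simple and makes the curvature non-constant, however small the change is. So is the earlier theorem of Akopyan and Avvakumov for convex curves \cite{AA}.

On a surface that is not simply connected, we count a rectangle as inscribed in a null-homotopic curve when it is the projection of a rectangle inscribed in a lift of the curve. These are the rectangles produced in \cite{NS}.

\begin{cor}
Let $\Sigma$ be a complete connected surface of non-positive, non-constant curvature. Every smooth null-homotopic Jordan curve in $\Sigma$ inscribes a $\theta$-rectangle if and only if $\theta\in\{\pi/3,\pi/2,2\pi/3\}$.
\end{cor}
\begin{proof}
The universal cover is a Hadamard surface. For the three listed angles, apply Theorem \ref{positive} to a lift of the curve. For any other angle, apply Theorem \ref{negative} to a ball in the cover on which $K$ is not constant and the covering map is injective.
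\end{proof}

In particular, the inscription theorem for all cyclic quadrilaterals holds on a Hadamard surface only if its curvature is constant. The failure need not be confined to types near rectangles.

\begin{thm}\label{cyclic}
For every $\eta\in(0,1)$ there are a Hadamard surface with $|K+1|<\eta$ and an open dense set of types $\alpha$ with the following property. For each such $\alpha$, some smooth, strictly convex Jordan curve in the surface inscribes no quadrilateral of type $\alpha$.
\end{thm}

The topology behind Theorem \ref{positive} is due to Hugelmeyer \cite{H1,H2}; we only check that it applies to simple surfaces. Hugelmeyer also found an abstract M\"obius band showing that this topology cannot force an angle outside $[\pi/3,2\pi/3]$ \cite[Theorem 4]{H2}. That band is not built from a curve or a metric, and it says nothing about angles inside the interval.

Our counterexamples are perturbations of geodesic circles. Karasev used an infinitesimal argument in a similar spirit to disprove a conjecture of Makeev about functions on the sphere \cite{Kar}. In the plane, the obstruction that we compute has mean zero, which is an infinitesimal form of the area identities in \cite{Kar,Tao,AA}. We show that any variation of the curvature can be used to break this cancellation.

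Section 2 derives the obstruction. Section 3 proves Theorems \ref{negative}, \ref{positive} and \ref{main}, and Section 4 proves Theorem \ref{cyclic}. Section 5 lists what remains open.

\section{Inscriptions near a Geodesic Circle}

\subsection{A Jacobi field computation}

Fix a point $o$ in a simple surface, identify $T_o\Sigma$ with $\C$, and let $\sigma_\varphi(t)=\exp_o(te^{i\varphi})$. Let $C$ and $S$ be the solutions of
\[
y''+K(\sigma_\varphi(t))\,y=0,\qquad C(0)=S'(0)=1,\quad C'(0)=S(0)=0.
\]
For a radius $r$ such that the closed ball of radius $r$ about $o$ is compact, define
\[
u(\varphi)=u_r(\varphi)=\frac{C(r)}{S(r)}.
\]
Since $CS'-C'S=1$, we have $(C/S)'=-S^{-2}$. Also $C/S=1/t+O(t)$ as $t\to0$. Hence
\begin{equation}\label{u formula}
u_r(\varphi)=\frac1r-\int_0^r\Big(\frac1{S(t)^2}-\frac1{t^2}\Big)\,dt.
\end{equation}

For small $\xi\in T_o\Sigma$, let $\Pi$ denote parallel transport along $s\mapsto\exp_o(s\xi)$ to the point $x=\exp_o\xi$. For $R$ near $r$, define polar coordinates $(\rho,\psi)$ by
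\[
\exp_x(R\,\Pi e^{i\varphi})=\exp_o(\rho e^{i\psi}).
\]

\begin{lem}\label{expansion}
Put $a=\langle\xi,e^{i\varphi}\rangle$ and $b=\langle\xi,ie^{i\varphi}\rangle$. Uniformly in $\varphi$,
\begin{align*}
\psi&=\varphi+u(\varphi)b+O\big(|\xi|^2+|\xi||R-r|\big),\\
\rho&=R+a+\tfrac12u(\varphi)b^2+O\big(|\xi|^3+|\xi|^2|R-r|\big).
\end{align*}
\end{lem}
\begin{proof}
Let $\Gamma(s,t)$ be the unit speed geodesic that starts at $\exp_o(s\xi)$ in the direction parallel to $e^{i\varphi}$. Put $Y=\partial_s\Gamma$ and $T=\partial_t\Gamma$. At $s=0$, the field $Y$ is a Jacobi field with $Y(0)=\xi$ and $D_tY(0)=0$, so
\[
Y=aT+bC\,iT.
\]
Along $\sigma_\varphi$ the polar coordinate fields are $\partial_\rho=T$ and $\partial_\psi=S\,iT$. The polar coordinates of $\Gamma(s,R)$ therefore satisfy $d\rho/ds=a$ and $d\psi/ds=bC/S$ at $s=0$, where $C$ and $S$ are evaluated at $R$.

The function $\langle Y,T\rangle$ does not depend on $t$, because $\partial_t\langle Y,T\rangle=\langle D_sT,T\rangle=0$. At $t=0$ it does not depend on $s$, because both fields are parallel there. So it is constant, and at $s=0$ we get
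\[
\langle D_sY,T\rangle=-\langle Y,D_tY\rangle=-b^2CC'.
\]
The Hessian of $\rho$ vanishes in the radial direction and has eigenvalue $S'/S$ in the orthogonal direction. Thus
\[
\frac{d^2\rho}{ds^2}\Big|_{s=0}=\nabla^2\rho(Y,Y)+\langle T,D_sY\rangle=b^2C^2\frac{S'}{S}-b^2CC'=b^2\frac CS.
\]
The lemma follows from Taylor's theorem and $u_R=u_r+O(|R-r|)$.
\end{proof}

\subsection{Locating the quadrilaterals}

For the rest of this section, fix a type $\alpha$ and assume that there is a constant $\Lambda$ such that every quadrilateral of type $\alpha$ in $\Sigma$ satisfies
\begin{equation}\label{control}
\Vert v\Vert\leq\Lambda\diam\{p_1,\dots,p_4\}.
\end{equation}
For rectangles this holds with $\Lambda=1/2$, since the diagonals minimize length. On a Hadamard surface it holds for every type with $\Lambda=|1-e^{i\alpha_2}|^{-1}$, since $\exp_x$ does not decrease distances. Put $L=3+8\Lambda$. If the vertices lie within distance $2r$ of $o$, then the center and the four radial segments lie within distance $(L-1)r$ of $o$.

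We will use two elementary observations.

\begin{enumerate}
\item[(A)] Quadrilaterals of type $\alpha$ inscribed in a sequence of curves cannot shrink to a point if the curves converge in $C^1$ to an embedded curve. Indeed, in a chart, the chords $p_1p_2$ and $p_1p_3$ would both become tangent to the limit curve. But along a subsequence their directions tend to $(e^{i\alpha_2}-1)\hat v$ and $(e^{i\alpha_3}-1)\hat v$ for some unit vector $\hat v$, and these are not parallel. The argument still applies if the types converge to $\alpha$, or if the metrics vary in a $C^\infty$-convergent sequence.
\item[(B)] Let $\mathcal A$ be the space of functions $\psi\mapsto A+\langle\xi,e^{i\psi}\rangle$ with $A\in\R$ and $\xi\in\C$. Such a function is determined by its values at any three of the angles $\varphi+\alpha_j$. Moreover, $|A|+|\xi|$ is at most a constant times the largest absolute value at these angles, and the constant does not depend on $\varphi$.
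\end{enumerate}

Let $g_{o,r}$ be the pullback of $r^{-2}g$ to the disc $\{|z|\leq L\}$ by $z\mapsto\exp_o(rz)$, whenever this is defined. As $r\to0$, it converges in $C^\infty$ to the Euclidean metric.

\begin{lem}\label{locate}
The Euclidean metric on $\{|z|\leq L\}$ has an open $C^\infty$ neighborhood $\mathcal U$, depending only on $\alpha$ and $\Lambda$, with the following property. If $g_{o,r}\in\mathcal U$, then every quadrilateral of type $\alpha$ inscribed in the circle of radius $r$ about $o$ has center $o$.
\end{lem}
\begin{proof}
Otherwise there is a sequence of rescaled metrics tending to the Euclidean one, together with quadrilaterals inscribed in the unit circle whose centers $\xi$ are non-zero. By \eqref{control} and (A), a subsequence converges to a non-degenerate Euclidean quadrilateral inscribed in the unit circle. Hence $\xi\to0$ and the radii $R$ tend to $1$. The first order part of Lemma \ref{expansion} gives
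\[
1=R+\langle\xi,e^{i(\varphi+\alpha_j)}\rangle+O(|\xi|^2),\qquad j=1,\dots,4.
\]
The error is uniform along the sequence because the metrics converge in $C^\infty$. By (B), $|\xi|=O(|\xi|^2)$. So $\xi$ is eventually zero, a contradiction.
\end{proof}

We call a geodesic circle \emph{admissible} if $g_{o,r}\in\mathcal U$. All sufficiently small circles about a given point are admissible.

\subsection{A second order obstruction}

Put $z_j=e^{i\alpha_j}$. By (B), there are unique real numbers $c_1=1,c_2,c_3,c_4$ with $\sum c_j=0$ and $\sum c_jz_j=0$. They depend analytically on $\alpha$. For a smooth $2\pi$-periodic function $f$, define
\[
\cL f(\varphi)=\sum_jc_jf(\varphi+\alpha_j).
\]
Then
\[
\cL e^{in\varphi}=\mu(n)e^{in\varphi},\qquad\text{where }\mu(n)=\sum_jc_jz_j^n.
\]

Let $h$ be a smooth real function with $\cL h=0$. For each $\varphi$ there is a unique $\ell_\varphi\in\mathcal A$ that agrees with $h$ at all four angles $\varphi+\alpha_j$. Define
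\begin{equation}\label{G def}
w_j(\varphi)=(h-\ell_\varphi)'(\varphi+\alpha_j),\qquad G(\varphi)=\sum_jc_j\,u(\varphi+\alpha_j)\,w_j(\varphi)^2.
\end{equation}

\begin{prop}\label{criterion}
Suppose that the circle of radius $r$ about $o$ is admissible, that $\cL h=0$, and that $G+\cL m$ has no zeros for some smooth real function $m$. Put $k=-\frac12(m+u\,h'^2)$. Then, for all sufficiently small $\varepsilon>0$, the curve
\[
\gamma_\varepsilon(\psi)=\exp_o\Big(\big(r+\varepsilon h(\psi)+\varepsilon^2k(\psi)\big)e^{i\psi}\Big)
\]
inscribes no quadrilateral of type $\alpha$.
\end{prop}
\begin{proof}
Suppose that $\gamma_\varepsilon$ inscribes such a quadrilateral along a sequence $\varepsilon\to0$. By \eqref{control}, (A) and Lemma \ref{locate}, the centers tend to $o$ and the radii $R$ tend to $r$. Write the center as $\exp_o\xi$ and write $v=R\,\Pi e^{i\varphi}$. Parallel transport commutes with rotations, so Lemma \ref{expansion} applies to the $j$-th vertex with the angle $\varphi+\alpha_j$. We use a subscript $j$ for quantities evaluated at this angle.

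To first order, the condition that the vertices lie on $\gamma_\varepsilon$ reads $R-r+a_j=O(\varepsilon+|\xi|^2)$. By (B), and since $\xi\to0$, it follows that $|\xi|+|R-r|=O(\varepsilon)$. Lemma \ref{expansion} now gives
\begin{equation}\label{vertex}
R-r+a_j+\tfrac12u_jb_j^2=\varepsilon h_j+\varepsilon u_jh_j'b_j+\varepsilon^2k_j+O(\varepsilon^3).
\end{equation}
In particular, the function $\psi\mapsto R-r+\langle\xi,e^{i\psi}\rangle$ differs from $\varepsilon\ell_\varphi$ by an element of $\mathcal A$ of size $O(\varepsilon^2)$. Differentiating at $\varphi+\alpha_j$, we find
\[
b_j=\varepsilon(h_j'-w_j)+O(\varepsilon^2),\qquad\text{so}\qquad
\varepsilon h_j'b_j-\tfrac12b_j^2=\tfrac12\varepsilon^2(h_j'^2-w_j^2)+O(\varepsilon^3).
\]
Multiply \eqref{vertex} by $c_j$ and sum over $j$. The terms $R-r+a_j$ and $\varepsilon h_j$ cancel exactly. Dividing by $\varepsilon^2$ leaves
\[
O(\varepsilon)=\sum_jc_j\Big(k_j+\tfrac12u_j(h_j'^2-w_j^2)\Big)=-\tfrac12(G+\cL m)(\varphi).
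\]
This is impossible, because $G+\cL m$ is bounded away from zero.
\end{proof}

\section{Rectangles in Variable Curvature}

\subsection{The obstruction for rectangles}

For $\theta$-rectangles we have $c=(1,-1,1,-1)$. Hence $\cL h=0$ whenever $h$ is \emph{antiperiodic}, meaning that $h(\varphi+\pi)=-h(\varphi)$. Define
\begin{align*}
Dh(\varphi)&=\frac{h(\varphi+\theta)+h(\varphi-\theta)-2\cos\theta\,h(\varphi)}{2\sin\theta},\\
Eh(\varphi)&=h'(\varphi)-\frac{h(\varphi+\theta)-h(\varphi-\theta)}{2\sin\theta},\\
U(\varphi)=U_r(\varphi)&=\tfrac12\big(u_r(\varphi)+u_r(\varphi+\pi)\big).
\end{align*}

\begin{lem}\label{rect G}
If $h$ is antiperiodic, then $G=-8U\cdot Dh\cdot Eh+\cL F$, where $F=U\cdot(Eh+Dh)^2$.
\end{lem}
\begin{proof}
The interpolating function is
\[
\ell_\varphi(\psi)=\frac{h(\varphi)\sin(\varphi+\theta-\psi)+h(\varphi+\theta)\sin(\psi-\varphi)}{\sin\theta}.
\]
Differentiation gives
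\[
w_1=-w_3=(Eh-Dh)(\varphi),\qquad w_2=-w_4=(Eh+Dh)(\varphi+\theta).
\]
Therefore $G(\varphi)=2\big(U\cdot(Eh-Dh)^2\big)(\varphi)-2F(\varphi+\theta)$. Since $F$ is $\pi$-periodic, $\cL F(\varphi)=2F(\varphi)-2F(\varphi+\theta)$, and the lemma follows.
\end{proof}

The metric enters this formula only through $U$. We first choose a circle on which $U$ varies in a known way, and then choose $h$ to detect that variation.

\subsection{Choosing the circle}

\begin{lem}\label{circle}
Suppose $K$ is not constant on the connected open set $V$. Then there are a point $o\in V$, an identification $T_o\Sigma=\C$, a constant $\lambda\neq0$ and an exponent $N\in\{3,5\}$ such that
\[
U_r(\varphi)=\nu_r+\lambda r^N\big(\cos2\varphi+O(r^2)\big)\qquad\text{as }r\to0,
\]
where $\nu_r$ does not depend on $\varphi$.
\end{lem}
\begin{proof}
Let $\kappa(t)=K(\sigma_\varphi(t))$ and $\kappa_n=\kappa^{(n)}(0)$. Solving $S''=-\kappa S$ term by term gives
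\begin{align*}
S={}&t-\frac{\kappa_0}{6}t^3-\frac{\kappa_1}{12}t^4+\Big(\frac{\kappa_0^2}{120}-\frac{\kappa_2}{40}\Big)t^5+\Big(\frac{\kappa_0\kappa_1}{120}-\frac{\kappa_3}{180}\Big)t^6\\
&+\Big(\frac{\kappa_1^2}{504}-\frac{\kappa_4}{1008}+\frac{13\kappa_0\kappa_2}{5040}-\frac{\kappa_0^3}{5040}\Big)t^7+O(t^8).
\end{align*}
Replacing $\varphi$ by $\varphi+\pi$ replaces $S(t)$ by $-S(-t)$. So $U_r$ is obtained from \eqref{u formula} by keeping only the even part of the integrand, which is
\[
\frac{\kappa_0}{3}+\Big(\frac{\kappa_2}{20}+\frac{\kappa_0^2}{15}\Big)t^2+\Big(\frac{\kappa_4}{504}+\frac{17\kappa_1^2}{1008}+\frac{5\kappa_0\kappa_2}{252}+\frac{2\kappa_0^3}{189}\Big)t^4+O(t^6).
\]
Thus
\begin{equation}\label{U series}
U_r=\frac1r-\frac{\kappa_0}{3}r-\Big(\frac{\kappa_2}{60}+\frac{\kappa_0^2}{45}\Big)r^3-\Big(\frac{\kappa_4}{2520}+\frac{17\kappa_1^2}{5040}+\frac{\kappa_0\kappa_2}{252}+\frac{2\kappa_0^3}{945}\Big)r^5+O(r^7).
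\end{equation}

Suppose first that the Hessian $\nabla^2K$ is not a multiple of $g$ at some point $o\in V$. In an eigenbasis, $\kappa_2=\nabla^2K(e^{i\varphi},e^{i\varphi})$ is a constant plus a non-zero multiple of $\cos2\varphi$. The lemma then holds with $N=3$.

Otherwise $\nabla^2K=fg$ on $V$, where $f=\frac12\Delta K$. The Ricci identity $\operatorname{div}\nabla^2K=d\Delta K+K\,dK$ becomes $df=2\,df+K\,dK$, so $df=-K\,dK$. Along any unit speed geodesic in $V$ we therefore have
\[
\kappa''=f,\qquad\kappa'''=-\kappa\kappa',\qquad\kappa''''=-\kappa'^2-\kappa\kappa''.
\]
Choose $o\in V$ with $\nabla K(o)\neq0$, and let this vector point along the real axis. Then $\kappa_0$ and $\kappa_2$ do not depend on $\varphi$, and $\kappa_4=-\kappa_1^2-\kappa_0\kappa_2$. Up to terms independent of $\varphi$, the right side of \eqref{U series} is
\[
-\Big(\frac{17}{5040}-\frac1{2520}\Big)\kappa_1^2r^5+O(r^7)=-\frac{\kappa_1^2}{336}r^5+O(r^7).
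\]
Since $\kappa_1^2=\frac12\Vert\nabla K(o)\Vert^2(1+\cos2\varphi)$, the lemma holds with $N=5$.
\end{proof}

\subsection{Choosing the curve}

Call an even frequency $2l$ \emph{resonant} if $l\theta\in\pi\Z$. For a real $\pi$-periodic trigonometric polynomial $P$, let $\Res P$ be the sum of its terms of resonant frequency. We have $\mu(2l)=2(1-e^{2il\theta})$, which vanishes only at resonant frequencies. Hence
\begin{equation}\label{coboundary}
P-\Res P=\cL m\quad\text{for some real trigonometric polynomial }m.
\end{equation}

\begin{lem}\label{profile}
If $\theta\notin\{\pi/3,\pi/2,2\pi/3\}$, then there is an antiperiodic trigonometric polynomial $h$ such that $P=Dh\cdot Eh$ satisfies $\Res P=0$, while $\Res(P\cos2\varphi)$ has no zeros.
\end{lem}
\begin{proof}
Put
\[
d_n=\frac{\cos n\theta-\cos\theta}{\sin\theta},\qquad e_n=n-\frac{\sin n\theta}{\sin\theta}.
\]
The operator $D$ multiplies $\sin n\varphi$ and $\cos n\varphi$ by $d_n$. We also have $E\sin n\varphi=e_n\cos n\varphi$ and $E\cos n\varphi=-e_n\sin n\varphi$. For odd $n$ and real $t$, take
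\[
h=\sin n\varphi+t\cos(n+2)\varphi.
\]
Then
\begin{equation}\label{P}
\begin{split}
2P={}&d_ne_n\sin2n\varphi+t(d_{n+2}e_n-d_ne_{n+2})\cos2\varphi\\
&+t(d_{n+2}e_n+d_ne_{n+2})\cos(2n+2)\varphi-t^2d_{n+2}e_{n+2}\sin(2n+4)\varphi.
\end{split}
\end{equation}

Suppose $\theta/\pi$ is irrational. The only resonant frequency is $0$, so $\Res P=0$. Take $n=3$ and $t=1$, and write $s=\sin\theta$. Then
\[
d_3=-4s\cos\theta,\quad e_3=4s^2,\quad d_5=-4s(3-4s^2)\cos\theta,\quad e_5=4s^2(5-4s^2).
\]
Consequently
\[
\Res(P\cos2\varphi)=\tfrac14(d_5e_3-d_3e_5)=8\sin^3\theta\cos\theta\neq0.
\]

Now suppose $\theta/\pi$ is rational, with denominator $q$ in lowest terms. Our hypothesis says exactly that $q\geq4$. The resonant frequencies are the multiples of $2q$. Take $n=2q+1$, so that $d_n=0$, $e_n=2q$ and $d_{n+2}=d_3\neq0$. Equation \eqref{P} becomes
\[
P=tqd_3\big(\cos2\varphi+\cos(4q+4)\varphi\big)-\tfrac12t^2d_3e_{n+2}\sin(4q+6)\varphi.
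\]
None of $2,4,6$ is divisible by $2q$, so $\Res P=0$. The part of $P\cos2\varphi$ that is linear in $t$ has frequencies $0$, $4$, $4q+2$ and $4q+6$, and only the first of these is resonant. Hence
\[
\Res(P\cos2\varphi)=\tfrac12tqd_3+O(t^2),
\]
which has no zeros when $t>0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Choose $o$ by Lemma \ref{circle} and $h$ by Lemma \ref{profile}. The function $h$ does not depend on $r$. By Lemma \ref{rect G},
\[
G=-8\nu_rP-8\lambda r^N\big(P\cos2\varphi+O(r^2)\big)+\cL F.
\]
Applying \eqref{coboundary} to $P$ and to $P\cos2\varphi$, we find for each small $r$ a smooth function $m$ with
\[
G+\cL m=-8\lambda r^N\big(\Res(P\cos2\varphi)+O(r^2)\big).
\]
Fix $r$ so small that this function has no zeros and that the circle of radius $r$ about $o$ is admissible, strictly convex and contained in $V$. By Proposition \ref{criterion}, $\gamma_\varepsilon$ inscribes no $\theta$-rectangle when $\varepsilon$ is small. These curves converge to the circle in $C^\infty$, so for small $\varepsilon$ they are strictly convex and lie in $V$.
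\end{proof}

\begin{rem}
Every exception in Theorem \ref{main} is visible in Lemma \ref{rect G}. If $K$ is constant, then so is $U$, and $G$ has mean zero because $D$ is symmetric, $E$ is skew and the two commute. If $\theta=\pi/2$, then $Dh=0$. If $\theta=\pi/3$, then $Dh(\varphi+\theta)=-Dh(\varphi)$. In that case $Dh$ vanishes at three angles $\varphi,\varphi+\theta,\varphi+2\theta$, and the values of $G+\cL m$ at these angles add up to zero.
\end{rem}

\subsection{The M\"obius band of chords}

Let $S^1$ act on $W=\C\times S^1\times[0,\infty)$ by multiplication in the middle factor. We use the following results of Hugelmeyer, with the numbering of the arXiv version of \cite{H2}.

\begin{thm}[{\cite[Theorem 3 and Corollary 2]{H2}}]\label{Hug}
Let $T_n$ be the knot $\{(z,z^{2n},0):|z|=1\}$ in $\partial W$.
\begin{enumerate}
\item[(i)] Let $M\subset W$ be a smoothly embedded M\"obius band. Suppose its boundary lies in $\partial W$, is isotopic there to $T_1$, and projects to an embedded curve in $\C$. Then $M\cap\omega M\neq\emptyset$ for a set of $\omega\in S^1$ of normalized measure at least $1/3$.
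\item[(ii)] For $n\geq2$, the knot $T_n$ bounds no smoothly embedded M\"obius band in $W$.
\end{enumerate}
\end{thm}

We need (ii) only for $n=2,3$. These cases also follow from \cite[Theorem 1.2]{FG}.

\begin{proof}[Proof of Theorem \ref{positive}]
Identify $\Sigma$ with $\C$ by an orientation preserving diffeomorphism. Normalizing a coordinate vector field trivializes $T\Sigma$ as a Hermitian line bundle. Since $\Sigma$ is simple, the map
\[
(x,v)\mapsto\big(\exp_x(v),\exp_x(-v)\big)
\]
is a diffeomorphism from an open subset of $T\Sigma$ onto $\Sigma\times\Sigma$. Its inverse takes a pair of points to the midpoint of the geodesic joining them, together with the appropriate tangent vector.

Let $\gamma$ be a smooth Jordan curve, parametrized counterclockwise by arc length. For small $\varepsilon>0$, set
\[
M=\Big\{\Big(x,\frac{v^2}{\Vert v\Vert^2},\Vert v\Vert-\varepsilon\Big):\ \exp_x(v),\,\exp_x(-v)\in\gamma,\ \ \Vert v\Vert\geq\varepsilon\Big\}\subset W.
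\]
This is an embedded copy of part of the M\"obius band of unordered pairs of points of $\gamma$.

To describe its boundary, let $(x(s,t),v(s,t))$ correspond to the pair $(\gamma(s+t),\gamma(s-t))$. Then $x(s,0)=\gamma(s)$ and $v(s,t)=t\,y(s,t)$, where $y$ is smooth and $y(s,0)=\gamma'(s)$. For small $\varepsilon$, the pairs with $\Vert v\Vert<\varepsilon$ therefore form a collar $0\leq t<t_\varepsilon(s)$, and $t_\varepsilon\to0$ in $C^1$ as $\varepsilon\to0$. So $M$ is a smooth M\"obius band, and $\partial M$ is $C^1$-close to the curve
\[
s\mapsto(\gamma(s),\gamma'(s)^2,0).
\]
In particular, $\partial M$ projects to an embedded curve in $\C$. Over that curve it is the graph of a map to $S^1$, which has degree $2$ by the theorem of turning tangents. Hence $\partial M$ is isotopic to $T_1$.

A point of $M\cap e^{2i\theta}M$ gives a vector $v\neq0$ such that $\exp_x(\pm v)$ and $\exp_x(\pm e^{i\theta}v)$ all lie on $\gamma$. These points form a $\theta$-rectangle. Theorem \ref{Hug}(i) thus gives the bound on the measure.

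Finally, let $n\in\{2,3\}$, and suppose $\gamma$ inscribes no $\pi/n$-rectangle. Then $M$ is disjoint from its rotations by the non-trivial $n$-th roots of unity. Raising the middle coordinate to the $n$-th power embeds $M$ in $W$ with boundary isotopic to $T_n$. This contradicts Theorem \ref{Hug}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{negative} and \ref{positive}, only the case of constant curvature remains. After scaling, the developing map is a local isometry from $\Sigma$ to the Euclidean plane, the hyperbolic plane or the round sphere. Any two points of $\Sigma$ are joined by a geodesic without conjugate points, and its image is the unique shortest path between its endpoints. So the developing map identifies $\Sigma$ with a convex open set, which in the spherical case contains no antipodal pair.

A smooth Jordan curve in this set inscribes a $\theta$-rectangle of the model surface. In the Euclidean case this is the theorem of \cite{GL1}, and in the other two cases it follows from the two main theorems of \cite{NS}. On the sphere, we take the nearer of the two possible centers. By convexity both diagonals lie in $\Sigma$, so the rectangle is a $\theta$-rectangle of $\Sigma$.
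\end{proof}

\section{Cyclic Quadrilaterals in Negative Curvature}

\subsection{Resonant types}

We return to a general type $\alpha$. The vectors $(1)_j$, $(z_j)_j$ and $(\bar z_j)_j$ form a basis of the hyperplane $\sum c_j\zeta_j=0$ in $\C^4$. So each $\zeta$ in this hyperplane has a unique expression
\[
\zeta_j=A_0+A_+z_j+A_-\bar z_j,
\]
and we define
\[
\tau_j=\bar\zeta_j(A_+z_j-A_-\bar z_j).
\]
If $\mu(n)=0$, this applies to $\zeta_j=z_j^n$.

\begin{lem}\label{dense}
For a dense set of types, there is an integer $n\geq2$ such that
\[
\mu(n)=0,\qquad\mu(2n)\neq0,\qquad\mu(4n)\neq0,\qquad\sum_jc_j(n-\tau_j)^2\neq0,
\]
where $\tau_j$ is formed from $\zeta_j=z_j^n$.
\end{lem}
\begin{proof}
For every type we have $\mu(2)\neq0$, since otherwise $c$ would annihilate a $4\times4$ Vandermonde matrix. The analytic function $\mu(4)$ of $\alpha$ does not vanish at non-square rectangles. It therefore suffices to approximate a type $\alpha^0$ with $\mu(4)\neq0$.

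First fix $\alpha=\alpha^0$, and consider the equation
\begin{equation}\label{linkage}
\sum_jc_j\zeta_j=0,\qquad\zeta_1=1,\quad|\zeta_j|=1.
\end{equation}
The vector $\zeta=z$ is a solution. It is a regular solution, because $z_2,z_3,z_4$ do not all lie on one line through the origin. So the nearby solutions form a smooth curve. Choose a solution $\zeta^0\neq z$ close enough to $z$ that it is regular and satisfies
\[
\sum c_j(\zeta_j^0)^2\neq0,\qquad\sum c_j(\zeta_j^0)^4\neq0,\qquad A_+\neq0.
\]
Then $A_-\neq0$ as well. Otherwise $|A_0+A_+z_j|=1$ at four distinct points $z_j$ of the unit circle. This forces $A_0=0$, and then $\zeta^0=z$.

For any solution of \eqref{linkage}, expanding and using $\mu(0)=\mu(\pm1)=0$ gives
\[
0=\sum_jc_j|\zeta_j|^2=A_+\bar A_-\mu(2)+\overline{A_+\bar A_-\mu(2)},\qquad
\sum_jc_j\tau_j=A_+\bar A_-\mu(2)-\overline{A_+\bar A_-\mu(2)}.
\]
Hence $\sum c_j\tau_j=2A_+\bar A_-\mu(2)$, which is non-zero at $\zeta^0$.

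Now regard types as points $(\alpha_2,\alpha_3,\alpha_4)\in\R^3$. By the implicit function theorem, $\zeta^0$ extends to a smooth solution $\zeta_j(\alpha)=e^{i\phi_j(\alpha)}$ of \eqref{linkage} for $\alpha$ near $\alpha^0$. For large $n$, choose $I\in\Z^3$ with $2\pi I/n=\alpha^0+O(1/n)$. The map
\[
\alpha\mapsto\frac{\phi(\alpha)+2\pi I}{n}
\]
sends a small closed ball about $\alpha^0$ into itself, so it has a fixed point. This fixed point lies within $O(1/n)$ of $\alpha^0$ and satisfies $z_j^n=\zeta_j(\alpha)$. In particular $\mu(n)=0$ there.

As $n\to\infty$, the numbers $\mu(2n)$, $\mu(4n)$ and $\sum c_j\tau_j$ at these fixed points tend to non-zero limits, and the $\tau_j$ stay bounded. Thus
\[
\sum_jc_j(n-\tau_j)^2=-2n\sum_jc_j\tau_j+O(1)
\]
is also non-zero for large $n$.
\end{proof}

\subsection{Perturbing the hyperbolic metric}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $\alpha$ and $n$ be as in Lemma \ref{dense}, and take $h=\cos n\varphi$. Then $\cL h=0$, and
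\[
\ell_\varphi(\varphi+s)=\re\big(e^{in\varphi}(A_0+A_+e^{is}+A_-e^{-is})\big).
\]
It follows that
\[
w_j=\re\big(i(n-\tau_j)e^{in(\varphi+\alpha_j)}\big),\qquad
w_j^2=\tfrac12|n-\tau_j|^2-\tfrac12\re\big((n-\tau_j)^2e^{2in(\varphi+\alpha_j)}\big).
\]

Choose a point $o$ in the hyperbolic plane and an admissible circle about it, of radius $r<1/L$. Let $\chi$ be a smooth function with compact support in $(0,r)$ and integral $1$. In polar coordinates about $o$, replace the hyperbolic metric by $d\rho^2+J^2d\psi^2$, where
\[
\frac1{J^2}=\frac1{\sinh^2\rho}-\delta\,\chi(\rho)\cos(2n\psi+\beta).
\]
For small $\delta>0$ and any $\beta$, the new curvature differs from $-1$ by less than $\eta$, and the circle is still admissible. The coordinates $(\rho,\psi)$ remain geodesic polar coordinates, so $S=J$. By \eqref{u formula},
\[
u(\varphi)=\coth r+\delta\cos(2n\varphi+\beta).
\]

The function $G$ in \eqref{G def} is now a trigonometric polynomial with frequencies $0$, $2n$ and $4n$. Its mean is
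\[
G_0=\frac{\coth r}{2}\sum_jc_j|n-\tau_j|^2-\frac\delta4\re\Big(e^{-i\beta}\sum_jc_j(n-\tau_j)^2\Big).
\]
By Lemma \ref{dense}, we can choose $\beta$ so that $G_0\neq0$. Since $\mu(2n)$ and $\mu(4n)$ are non-zero, there is a function $m$ with $G+\cL m=G_0$. Proposition \ref{criterion} then gives a strictly convex curve that inscribes no quadrilateral of type $\alpha$.

Carry out this construction for a countable dense set of the types in Lemma \ref{dense}, using centers at mutual distance at least $3$. The perturbations have disjoint supports. If each $\delta$ is small enough, the resulting metric is uniformly comparable to the hyperbolic one, so it is a Hadamard metric with $|K+1|<\eta$. Inequality \eqref{control} therefore holds, and the argument for each type involves only the unit ball about its own center. So each of the chosen types is missed by some smooth, strictly convex Jordan curve.

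Finally, by \eqref{control} and (A), the types inscribed in a fixed smooth Jordan curve form a closed set. Each of our curves thus misses an open set of types, and the union of these sets is open and dense.
\end{proof}

\section{Conclusion}

Theorem \ref{main} completes the picture for a single rectangle and smooth curves. For other cyclic quadrilaterals, Theorem \ref{cyclic} shows that the types inscribed in all smooth Jordan curves on all Hadamard surfaces form a nowhere dense set. We have not determined this set.

\begin{que}
Which cyclic quadrilaterals are inscribed in every smooth Jordan curve on every Hadamard surface? Is this set of types finite?
\end{que}

Each curve in Theorem \ref{negative} misses an interval of angles, while Theorem \ref{positive} says that no curve misses more than two thirds of them.

\begin{que}
Is the bound $\pi/3$ in Theorem \ref{positive} sharp for Hadamard surfaces?
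\end{que}

Our results do not address Toeplitz's conjecture for continuous curves. The theorem of Asano and Ike for rectifiable plane curves \cite{AI} is symplectic and treats all angles in the same way. By Theorem \ref{negative}, no argument with that feature can work in variable curvature. The square itself might still survive.

\begin{que}
Does every rectifiable Jordan curve on a Hadamard surface inscribe a square?
\end{que}

\end{document}
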